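\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand\sO{{\mathcal O}}
\newcommand\sJ{{\mathcal J}}
\newcommand\rat{{\mathbb Q}}
\newcommand\comp{{\mathbb C}}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\newcommand\oX{\overline X}
\newcommand\os{\overline s}
\newcommand\proof{\noindent{\bf Proof.\ }}
\newcommand\qed{\hspace*{\fill}Q.E.D.\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{examp}[theorem]{Example}
\newtheorem{pargrph}[theorem]{}
\newenvironment{example}{\begin{examp}\rm}{\end{examp}}
\newenvironment{prgrph}[1]{\begin{pargrph}{\bf #1.}\rm\ }{\end{pargrph}}

\begin{document}

\title{Projections from Subvarieties and Disjoint Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n$, and let
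$Y\subset X$ be a connected submanifold of dimension $k$, with $0<k<n$. Suppose
that $L$ is very ample on $X$ and that $L\otimes\sJ_Y$ is spanned. The sections
of $L\otimes \sJ_Y$ define the projection of $X$ from $Y$, which becomes a
morphism after blowing up $Y$. Let $Z$ be the middle term of its Remmert-Stein
factorization.

\medskip
\noindent{\bf Problem.} How small can $Z$ be?
\medskip

Beltrametti, Howard, Schneider and Sommese answered this in two parts, which we
take together as the main theorem of \cite{BHSS}.
\begin{enumerate}
\item \cite[Theorem (4.6)]{BHSS} Always $\dim Z\ge n-k-1$. Equality holds
exactly when $Y$ is a complete intersection of $n-k$ members of $|L|$, and then
$Z\cong\pn{n-k-1}$.
\item \cite[Theorem (4.10)]{BHSS} If $Y$ is not such a complete intersection,
and $h^{2j}(Y,\rat)_{\rm alg}=1$ for all $j\le n-k$, then $\dim Z\ge k$.
\end{enumerate}
Their proof of 1) uses the theorems of Bertini and Lefschetz and a study of the
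powers of $\sJ_Y$. For 2) they show that the top Chern class of the twisted
conormal bundle vanishes, and deduce that $Y$ lies on a smooth member of $|L|$.
They then descend, with the help of Seidenberg's theorem, until $Y$ is a divisor.

We prove both parts by counting dimensions, with no induction, no Chern classes
of vector bundles, and no Bertini or Lefschetz theorem. The idea is that $Y$ is
cut out by $\dim Z+1$ equations. If this number exceeds the codimension, we
single out one equation. It is superfluous along one subvariety of $Y$ and
indispensable along another. These two subvarieties are disjoint, and when
$\dim Z<k$ they are too large to be.

In \S\ref{Background} we fix notation and record the standard facts we use.

In \S\ref{Structure} we prove 1) as Theorem (\ref{First}), construct the two
subvarieties in Proposition (\ref{Disjoint}), and deduce 2) as Theorem
(\ref{Second}). The argument needs less than is assumed in \cite{BHSS}: $L$ may be
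any ample line bundle, and the cohomological condition is used only for $j=n-k$.

In \S\ref{Examples} we show that the bounds are attained, and that this one
condition cannot be omitted.

Several ingredients have earlier sources. That a fiber of the projection meets
$Y$ in a large set is already used in \cite[(4.4), (4.10)]{BHSS}. Our two
subvarieties lie over a pair of disjoint Schubert varieties under the map from
$Y$ to a Grassmannian considered in \cite[(4.9)]{BHSS}. Mu\~noz, Occhetta and
Sol\'a Conde \cite{MOS} use this pair to show that certain maps to Grassmannians
are constant, arguing by induction when one of the two pulled back cycles is zero
(see also the introduction of \cite{OT}). Their method refines the Chern class
argument of Tango \cite{Tango}, for which see \cite[Proposition 2.4]{NO}. A
related criterion for complete intersections in projective space, in terms of
the number of equations, is due to Faltings \cite{Faltings}. The Tango type
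results give another route to 2): first prove that the twisted conormal bundle
is trivial, and then pass from this to a complete intersection as in
\cite[(4.5)]{BHSS}. Our contribution is to choose the two subvarieties so that
both are nonempty from the outset, which makes both of those steps unnecessary.
No result of the papers just cited is used below.

\section{Background material}\label{Background}

The ground field is $\comp$. Subvarieties are closed, irreducible and nonempty,
and complete intersections are meant in the sense of schemes.

\begin{prgrph}{Notation}
For a connected projective manifold $V$, the number $h^{2j}(V,\rat)_{\rm alg}$
is, as in \cite{BHSS}, the dimension of the subspace of $H_{2j}(V,\rat)$
generated by the classes of $j$-dimensional subvarieties.
\end{prgrph}

\begin{prgrph}{Dimension counts}\label{Counts}
We use two textbook facts about a projective variety $V$.
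\begin{enumerate}
\item[(a)] (Krull) If a closed subset of $V$ is locally defined by $r$ equations,
then each of its components has codimension at most $r$.
\item[(b)] If $\dim V>0$, then every section of an ample line bundle on $V$ has a
zero. By (a), its zero set has dimension at least $\dim V-1$.
\end{enumerate}
\end{prgrph}

\begin{lemma}\label{Meet}
Let $V$ be a connected projective manifold of dimension $k$, and assume that
$h^{2w}(V,\rat)_{\rm alg}=1$ for some $0\le w\le k$. Then subvarieties
$A,B\subset V$ with $\dim A\ge k-w$ and $\dim B\ge w$ must meet.
\end{lemma}
\proof Shrinking $A$ and $B$, we may assume that their dimensions are $k-w$ and
$w$. Let $H$ be a hyperplane class. By hypothesis $B$ is homologous to
$cH^{k-w}$ for some $c\in\rat$, and $c\neq0$ because $B\cdot H^w>0$. Hence
$A\cdot B=c\,(A\cdot H^{k-w})\ne0$.\qed

\section{Structure results for projections}\label{Structure}

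\begin{prgrph}{Set-up}\label{SetUp}
Let $X$, $Y$, $n$, $k$ be as in the Introduction. Put $w:=n-k$, and let $N$ be
the normal bundle of $Y$ in $X$. Let $L$ be an ample line bundle with
$L\otimes\sJ_Y$ spanned. Let $\sigma:\oX\to X$ be the blowing up along $Y$, with
exceptional divisor $E$. For $y\in Y$ the fiber
$E_y:=\sigma^{-1}(y)\cong\pn{w-1}$ is the space of lines in $N_y$.

A section $s$ of $L\otimes\sJ_Y$ has a differential $ds\in\Gamma(Y,N^*\otimes L)$.
Dividing $\sigma^*s$ by the equation of $E$ gives a section $\os$ of
$\sigma^*L-E$, and every section of $\sigma^*L-E$ arises in this way. Locally, if
$Y=\{x_1=\dots=x_w=0\}$ and $s=\sum a_ix_i$, then $\os=\sum a_iu_i$, where the
$u_i$ are the homogeneous coordinates of the blowing up. Thus
\begin{equation}\label{linear}
\os|_{E_y}\ \text{ is the linear form }\ ds(y).
\end{equation}
By Nakayama's lemma, sections $s_i$ generate $L\otimes\sJ_Y$ if and only if they
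have no common zero off $Y$ and the $ds_i(y)$ span $N_y^*\otimes L_y$ for all
$y\in Y$. By (\ref{linear}) this says that the $\os_i$ have no common zero on
$\oX$.

In particular $|\sigma^*L-E|$ defines a morphism $\psi$. Let
$\oX\to Z\to\psi(\oX)$ be its Remmert-Stein factorization, and put
$z:=\dim Z=\dim\psi(\oX)$. Choose $z+1$ hyperplanes with no common point on
$\psi(\oX)$. They correspond to sections
$$s_0,\dots,s_z\quad\text{which generate }L\otimes\sJ_Y .$$
The associated linear projection $\psi(\oX)\to\pn z$ is finite, hence onto. So
$$f:=(\os_0:\dots:\os_z):\oX\longrightarrow\pn z$$
is a surjective morphism which factors through $Z$. Since the $ds_i(y)$ span,
{\em $f$ embeds each $E_y$ linearly.}
\end{prgrph}

\begin{theorem}\label{First}
In the situation of {\rm(\ref{SetUp})} we have $\dim Z\ge n-k-1$. Equality holds
if and only if $Y$ is the complete intersection of $n-k$ divisors in $|L|$, and
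in that case $Z\cong\pn{n-k-1}$.
\end{theorem}
\proof Since $E_y\cong\pn{w-1}$ embeds in $\pn z$, we have $z\ge w-1$.

If $z=w-1$, then $Y$ is cut out by the $w$ sections $s_0,\dots,s_z$. Moreover
$f$ maps $E_y$ isomorphically onto $\pn z$, so $Z\to\pn z$ has a section. This
section is a closed embedding of $\pn z$ in the $z$-dimensional variety $Z$, and
is therefore an isomorphism.

Conversely, $w$ generators of $L\otimes\sJ_Y$ give $w$ hyperplanes with no common
point on $\psi(\oX)$. This forces $z\le w-1$.\qed

The next proposition is the heart of the matter. It makes no assumption on the
cohomology of $Y$.

\begin{prop}\label{Disjoint}
In the situation of {\rm(\ref{SetUp})}, assume that $w\le z<n$. Then $Y$ contains
disjoint subvarieties $A$ and $B$ with
$$\dim A\ge k-w,\qquad \dim B\ge n-z-1 .$$
\end{prop}
\proof As $z+1>w$, the differentials $ds_0,\dots,ds_z$ are linearly dependent at
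every point of $Y$. Let $j\ge0$ be the least index such that $ds_0,\dots,ds_j$
are dependent at some point. The $ds_i$ with $i<j$ then span a subbundle of rank
$j$ of $N^*\otimes L$. The set
$$\{\,y\in Y:\ ds_j(y)\ \text{is a linear combination of the}\ ds_i(y),\ i<j\,\}$$
is nonempty, and it is the zero set of a section of the quotient bundle, which
has rank $w-j$. Let $A$ be one of its components. By (\ref{Counts})(a),
$\dim A\ge k-w$.

Let $F$ be a component of the fiber of $f$ over the $j$-th coordinate point. Thus
$\os_i$ vanishes on $F$ for all $i\ne j$, and $\dim F\ge n-z>0$ by
(\ref{Counts})(a). Since $f$ is constant on $F$ and injective on each $E_y$, the
map $\sigma$ is injective on $F$. Hence $\dim\sigma(F)\ge n-z$. All the $s_i$
with $i\ne j$ vanish on $\sigma(F)$, so
$$\sigma(F)\cap Y=\sigma(F)\cap\{s_j=0\}.$$
By (\ref{Counts})(b) this set has a component $B$ with $\dim B\ge n-z-1$.

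Suppose that $y\in A\cap B$, and pick $x\in F\cap E_y$. By (\ref{linear}), on
$E_y$ the section $\os_j$ is a linear combination of the $\os_i$ with $i<j$.
These vanish at $x$, so $\os_j(x)=0$ as well. Then $x$ is a common zero of
$\os_0,\dots,\os_z$, which is impossible.\qed

\begin{theorem}\label{Second}
In the situation of {\rm(\ref{SetUp})}, assume that either $n-k\ge k$ or
$h^{2(n-k)}(Y,\rat)_{\rm alg}=1$. Then either $Y$ is the complete intersection of
$n-k$ divisors in $|L|$ and $Z\cong\pn{n-k-1}$, or
$$\dim Z\ge\max\{k,\,n-k\}\ge\frac n2 .$$
\end{theorem}
\proof By Theorem (\ref{First}) we may assume that $z\ge w$. Suppose that $z<k$.
Then $w<k$, so $h^{2w}(Y,\rat)_{\rm alg}=1$. Proposition (\ref{Disjoint}) gives
disjoint subvarieties of $Y$ with $\dim A\ge k-w$ and $\dim B\ge n-z-1\ge w$.
This contradicts Lemma (\ref{Meet}).\qed

Theorem (\ref{Second}) contains \cite[(4.10), (4.12)]{BHSS}. The results
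\cite[(4.7), (4.11)]{BHSS} on linear spaces follow at once.

\begin{corollary}\label{Linear}
In the situation of {\rm(\ref{SetUp})}, let $L$ be very ample and let $Y$ be a
linear $\pn k$. Then $\dim Z\ge\max\{k,n-k\}$, unless
$(X,L)\cong(\pn n,\sO_{\pn n}(1))$, in which case $Z\cong\pn{n-k-1}$.
\end{corollary}
\proof Theorem (\ref{Second}) applies to $Y\cong\pn k$. If $Y$ is a complete
intersection of members of $|L|$, then $L^n=L^k\cdot Y=1$, so $X$ is a linear
space. Conversely, a linear subspace of $\pn n$ is a complete intersection of
hyperplanes.\qed

\section{Examples}\label{Examples}

The first example shows that equality can occur in Theorem (\ref{Second}).

\begin{example}
Take $X=\pn1\times\pn k$, $L=\sO(1,1)$ and $Y=\{p\}\times\pn k$. Then
$L\otimes\sJ_Y\cong\sO(0,1)$, so $Z\cong\pn k$.
\end{example}

The second shows that the bounds of Proposition (\ref{Disjoint}) are attained,
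and that the condition in degree $2(n-k)$ is needed.

\begin{example}
Let $U=\ker\varepsilon$ be a hyperplane in $\comp^{m+1}$, with $m\ge4$. Let $X$ be
the Grassmannian of two dimensional subspaces $P\subset\comp^{m+1}$, let $L$ be
the Pl\"ucker bundle, and let $Y=\{P:P\subset U\}$. Here $n=2m-2$, $k=2m-4$ and
$w=2$.

The linear forms vanishing on $Y$ are the $\varepsilon\wedge u$ with $u\in U^*$,
and the differential of $\varepsilon\wedge u$ at $P\in Y$ is identified with
$u|_P$. These forms have no common zero off $Y$, so they generate
$L\otimes\sJ_Y$. The projection is $P\mapsto P\cap U$, and $z=m-1$.

In the proof of (\ref{Disjoint}) we have $j=0$. The variety $A$ consists of the
$P$ contained in a hyperplane of $U$, and $B$ consists of the $P\subset U$
containing a fixed vector outside that hyperplane. Their dimensions are
$2m-6=k-w$ and $m-2=n-z-1$.

For $m=4$, $Y$ is a four dimensional quadric, and $A$, $B$ are disjoint planes on
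it. We have $h^{2j}(Y,\rat)_{\rm alg}=1$ for $j<w$, but
$h^{2w}(Y,\rat)_{\rm alg}=2$. Since $n-k-1<\dim Z=3<k$, the conclusion of Theorem
(\ref{Second}) fails.
\end{example}

\end{document}
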